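\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\textsl{Step} \arabic*.,wide=13pt,itemsep=8pt}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\KF}{K_{\mathcal{F}}}
\newcommand{\KA}{K_{\mathfrak{A}}}
\newcommand{\ninv}{\mathrm{ninv}}
\newcommand{\inv}{\mathrm{inv}}
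\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ses}{ses}

\title[Boundedness of polarized foliated surfaces]{A Direct Proof of the Boundedness of Polarized Foliated Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Chen and Zhu on the boundedness of polarized $\epsilon$-lc adjoint foliated surfaces. Seshadri constants produce a bounded birational model. A logarithmic Milnor number then bounds the number of blow-ups that separate this model from the given surface. The proof needs no foliated minimal model program, no reduction of foliation singularities, and none of the theorems of Birkar or Hacon--McKernan--Xu. It also allows the adjoint parameter to be any real number in a fixed compact subinterval of $(0,1)$.
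\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\bC$, and all foliations have rank one. An \emph{integral divisor} is a $\bQ$-Cartier Weil divisor whose coefficients are integers of either sign.
\vspace*{10pt}

Alexeev proved that $\epsilon$-lc surfaces with ample canonical divisor of bounded volume form a bounded family \cite{Ale94}. Hacon, McKernan and Xu treated all dimensions \cite{HMX14}. Birkar then allowed the canonical divisor to be only nef, in the presence of a nef and big integral polarization \cite[Theorem~1.5]{Bir23}.

For a foliation $\cF$ on a surface $X$, statements of this kind are made for the adjoint divisors $t\KF+(1-t)K_X$. Pereira and Svaldi studied these divisors in \cite{PS19}. Spicer and Svaldi proved boundedness of adjoint canonical models of bounded volume for fixed $t$ close to $1$ \cite[Theorem~1.3]{SS23}. Chen and Zhu \cite{CZ26} recently obtained the analogue of Birkar's theorem for foliated surfaces. Our purpose is to give a simpler proof of their result.

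\subsection{Boundedness results}
The terminology is recalled in \S\ref{sec:prelim}.

\begin{thm}\label{main}
Fix positive real numbers $\epsilon,\delta,v$. Let $\fA=(X,\cF,B,t)$ be an adjoint foliated surface and $N$ an integral divisor on $X$. Assume that
\begin{enumerate}
\item $\fA$ is $\epsilon$-lc,
\item $\delta\leq t\leq 1-\delta$,
\item every non-zero coefficient of $B$ is at least $\delta$,
\item $\KA$ is nef and $N$ is nef and big, and
\item $\vol(\KA+N)\leq v$.
\end{enumerate}
Then $(X,\cF,\Supp B)$ lies in a log bounded family depending only on $\epsilon,\delta,v$. When $N\geq0$, so does $(X,\cF,\Supp(B+N))$.
\end{thm}

This contains \cite[Theorem~1.2]{CZ26} and its version with boundary in \cite[\S5.3]{CZ26}. There $t$ ranges over a finite set of rational numbers, and a further rationality hypothesis is placed on $B^{\ninv}$. Neither restriction is needed here. If $\KA$ is nef and big and $p\KA$ is integral for a fixed $p$, the choice $N=p\KA$ gives the general type case \cite[Corollary~1.3]{CZ26}.

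\subsection{MMP for adjoint foliated surfaces}
The other principal result of \cite{CZ26} is the following MMP. We do not use it for Theorem~\ref{main}, but it follows quickly from our preliminary lemmas, so we include a proof.

\begin{thm}[{\cite[Theorem~3.1]{CZ26}}]\label{mmp}
Let $\fA=(X,\cF,B,t)$ be a klt adjoint foliated surface. There is a sequence $f:X\to Y$ of divisorial contractions of $\KA$-negative extremal rays for which $\fB:=(Y,f_*\cF,f_*B,t)$ is klt and
\begin{enumerate}
\item $K_\fB$ is nef, if $\KA$ is pseudo-effective;
\item $-K_\fB$ is relatively ample for a fibration $Y\to T$ with $\rho(Y/T)=1$, otherwise.
\end{enumerate}
\end{thm}

\subsection{Sketch of proof}
As in \cite{HMX14,Bir23,CZ26}, we first find a bounded birational model $(Z,\Sigma)$ of $X$ and then recover $X$ from it. Chen and Zhu find the model by means of \cite{Bir23} and \cite{HMX14}. To recover $X$, they develop the adjoint MMP, prove finiteness of its models over a polytope, resolve foliations in families, and spread out ample models from a generic fiber. We replace both parts.

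For the first part, we choose $k$ so that the volume of $H=\KA+kN$ is large but bounded. No bound on $k$ is required. The Hodge index theorem shows that $H$ has Seshadri constant at least $5$ at very general points. A Wronskian then shows that $\KF+H$ is pseudo-effective, and a similar determinant does the same for $K_X+H$. These two facts bound all relevant degrees, and Kawamata--Viehweg vanishing gives a birational map.

The main point is the second part. We resolve $Z\dashrightarrow X$ by point blow-ups and keep track of the number $\mu$ of zeros of the foliation, viewed as a twisted section of $T_Z(-\log\Sigma)$. This non-negative integer never increases. Along a chain of infinitely near points, the adjoint log discrepancy gains a fixed amount at each step, up to an error which is at most the drop in $\mu$ (Lemma~\ref{one blow-up}). A maximal chain ends with a curve of $X$, whose log discrepancy is at most $1$, so the chains are short. Similar reasoning bounds their number. Thus a bounded smooth surface maps onto $X$, and we push forward an ample divisor.

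Several ingredients have earlier sources. Rescaling until the volume is large is Tsuji's device, as used in \cite{HMX13} and \cite[\S4]{Bir23}. Counting blow-ups over a bounded surface goes back to \cite{Ale94}. The formula for the drop in $\mu$ is a logarithmic form of the blow-up formula for Milnor numbers used to prove Seidenberg's theorem \cite[Chapter~1]{Bru15}; see \cite{CLM24} for logarithmic indices in general. Further credits appear next to the relevant lemmas.

\vspace{0.4cm}
\textbf{\textsf{Structure of the paper.}} In \S\ref{sec:prelim} we list the classical results we use and control the singularities of $X$. Theorem~\ref{main} is proved in \S\ref{sec:bdd}, and Theorem~\ref{mmp} in \S\ref{sec:mmp}. No result of \cite{CZ26} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces}
We write $P\preceq Q$ when $Q-P$ is pseudo-effective. If $P$ and $Q$ are also nef, then $P^2\leq P\cdot Q\leq Q^2$. Pushforward by a birational morphism of $\bQ$-factorial projective surfaces preserves nefness, bigness and, by Nakai's criterion, ampleness.

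The \emph{Seshadri constant} of a nef $\bR$-divisor $H$ at a smooth point $x$ is
\[\ses(H;x):=\inf_{C\ni x}\frac{H\cdot C}{\mult_xC}.\]
It is the largest $\lambda$ such that $\sigma^*H-\lambda E_x$ is nef, where $\sigma$ is the blow-up of $x$ and $E_x$ is its exceptional curve.

Besides the contraction theorem for dlt surface pairs and Kawamata--Viehweg vanishing \cite{KM98}, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{quot} A dlt surface pair with reduced, possibly empty, boundary is analytically locally the quotient of a log smooth pair by a finite group acting freely outside a point. In particular klt surfaces are $\bQ$-factorial with rational singularities \cite[Chapter~4]{KM98}.
\item\label{rat} On a resolution of a rational surface singularity, a line bundle of degree zero on all exceptional curves is trivial near them \cite[Theorem~12.1]{Lip69}.
\item\label{EL} On a smooth projective surface, an irreducible curve with multiplicity $m\geq1$ at a very general point has self-intersection at least $m(m-1)$ (\cite{EL93}; see the proof of \cite[Proposition~5.2.3]{Laz04}).
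\item\label{jets} If $H$ is an ample $\bQ$-divisor and $\ses(H;x)>3$, then $mH$ separates $3m$-jets at $x$ for all sufficiently large and divisible $m$ \cite[Theorem~5.1.17]{Laz04}.
\item\label{bpf} There is an absolute constant $m_0$ such that $m_0P$ is very ample whenever $P$ is an ample Cartier divisor on a projective klt surface $X$ and $P-K_X$ is nef and big (\cite[Theorem~1.1]{Kol93} together with \cite[Example~1.8.22]{Laz04}).
\end{enumerate}

The next estimate is close to a volume bound of Zhu, recalled in \cite[\S2]{Bie25}.

\begin{lem}\label{self-intersection}
Let $X$ be a projective $\epsilon$-lc surface with $0<\epsilon\leq1$, and let $\pi:W\to X$ be a resolution with reduced exceptional divisor $E$. If $C\subset X$ is an irreducible curve with strict transform $C_W$, then
\[C^2\geq C_W^2+\frac{\epsilon}{2}\,E\cdot C_W.\]
\end{lem}
\begin{proof}
Write $\pi^*C=C_W+\sum c_iE_i$. Then $C^2=C_W^2+\sum c_iE_i\cdot C_W$, so it suffices to show that $c_i\geq\epsilon/2$ whenever $E_i$ meets $C_W$. Let $\nu:Y\to X$ be the minimal resolution. If $E_i$ maps to a point of $Y$, that point lies on $C_Y$, and $c_i\geq1$.

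Otherwise $E_i$ maps onto a curve $E'$ meeting $C_Y$, and $0=\nu^*C\cdot E'\geq1+c_iE'^2$. The coefficients of $\nu^*K_X-K_Y$ lie in $[0,1-\epsilon]$, so adjunction gives
\[0=\nu^*K_X\cdot E'\geq(K_Y+(1-\epsilon)E')\cdot E'\geq-2-\epsilon E'^2.\]
Hence $c_i\geq-1/E'^2\geq\epsilon/2$.
\end{proof}

\subsection{Foliations}
A \emph{foliation} $\cF$ on a normal variety $X$ is a saturated rank one subsheaf $T_\cF\simeq\cO_X(-\KF)$ of $T_X$. Now let $X$ be a surface. A curve is \emph{invariant} if the local sections of $T_\cF$ preserve its ideal. An $\bR$-divisor splits accordingly as $B=B^{\inv}+B^{\ninv}$.

Every normal surface $V$ birational to $X$ carries an induced foliation $\cF_V$. We define $K_V$ and $K_{\cF_V}$ on all models by means of one rational $2$-form and one rational vector field. For a reduced divisor $\Sigma$ on $V$, put
\[L_\Sigma:=K_{\cF_V}+\Sigma^{\ninv}.\]

Suppose that $(V,\Sigma)$ is log smooth, and let $\partial$ be a local generator of $T_{\cF_V}$. A multiple $f\partial$ is tangent to $\Sigma$ exactly when $f$ vanishes on $\Sigma^{\ninv}$. So $\cO_V(-L_\Sigma)$ is a saturated subsheaf of $T_V(-\log\Sigma)$. Dualizing and taking determinants, we get an exact sequence
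\begin{equation}\label{sequence}
0\to\cO_V(K_V+\Sigma-L_\Sigma)\to\Omega^1_V(\log\Sigma)\to\cO_V(L_\Sigma),
\end{equation}
whose last map is surjective outside a finite set.

\subsection{Adjoint foliated surfaces}
Our conventions are those of \cite{CZ26}.

\begin{definition}
An \emph{adjoint foliated surface} $\fA=(X,\cF,B,t)$ consists of a normal projective surface $X$, a foliation $\cF$, an $\bR$-divisor $B\geq0$ and a number $t\in[0,1]$ such that
\[\KA:=t\KF+(1-t)K_X+\Delta,\qquad\text{where }\Delta:=B^{\ninv}+(1-t)B^{\inv},\]
is $\bR$-Cartier. For a normal projective surface $V$ birational to $X$, let $D_V$ be obtained by pulling $\KA$ back to a common resolution and pushing it forward to $V$. The \emph{log discrepancy} of a prime divisor $C\subset V$ is
\[A(C):=\mult_C\big(tL_C+(1-t)(K_V+C)-D_V\big).\]
It does not depend on the model $V$. We call $\fA$ \emph{klt} (resp.\ \emph{$\epsilon$-lc}) if $A(C)>0$ (resp.\ $A(C)\geq\epsilon$) for all $V$ and $C$.
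\end{definition}

Since $B\geq 0$, a curve $C$ on $X$ itself satisfies
\begin{equation}\label{on X}
A(C)\leq1,\qquad\text{and}\qquad A(C)\leq1-t\ \text{ if $C$ is invariant.}
\end{equation}
In particular $\epsilon\leq1$ if $\fA$ is $\epsilon$-lc. If a reduced divisor $\Sigma\subset V$ contains all curves of $V$ that are exceptional over $X$, comparison of coefficients gives
\begin{equation}\label{discrepancy formula}
tL_\Sigma+(1-t)(K_V+\Sigma)+\Delta'=D_V+\sum_{C\subset\Sigma}A(C)\,C.
\end{equation}
Here $\Delta'$ is the strict transform of $\Delta$ with its components in $\Sigma$ deleted.

\begin{lem}\label{contraction}
Let $(W,E)$ be a projective log smooth surface with a foliation, where $E$ is reduced with negative definite intersection matrix. Let $t\in[0,1]$, let $\Gamma\geq0$ have support $E$, and let $\Delta'\geq0$ have no component in $E$. Assume that
\[R:=tL_E+(1-t)(K_W+E)+\Delta'-\Gamma\]
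has degree zero on each component of $E$. Then $E$ is the exceptional locus of a birational morphism from $W$ onto a projective klt surface.
\end{lem}
\begin{proof}
A curve of negative self-intersection spans an extremal ray which contains no other curve. So we may contract, one at a time, boundary components on which the log canonical divisor is negative. We reach $g:W\to V$, where $(V,E_V:=g_*E)$ is a projective dlt pair and $(K_V+E_V)\cdot C\geq0$ for every component $C$ of $E_V$. We must show that $E_V=0$.

Let $C$ be a component of $E_V$. Working in the charts of \ref{quot}, we have the residue sequence of orbifold bundles
\[0\to\cO(K_V+E_V)|_C\to\Omega^1_V(\log E_V)|_C\to\cO_C\to0.\]
By \eqref{sequence}, the middle term has a non-zero map to $\cO(L_{E_V})|_C$. Hence so does one of the two outer terms. Both have non-negative degree, so $L_{E_V}\cdot C\geq0$.

Since $g^*C$ is supported in $E$, we have $g_*R\cdot C=R\cdot g^*C=0$. It follows that $g_*\Gamma\cdot C\geq0$ for every $C$, and so $(g_*\Gamma)^2\geq0$. Negative definiteness forces $g_*\Gamma=0$, that is, $E_V=0$.
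\end{proof}

Parts (1) and (3) below are also proved in \cite[\S2.3]{CZ26}, by means of F-dlt modifications. The covering argument for (2) follows \cite[\S3]{Spi20}.

\begin{prop}\label{singularities}
Let $\fA=(X,\cF,B,t)$ be klt, and let $\pi:W\to X$ be a log resolution with reduced exceptional divisor $E$. Then
\begin{enumerate}
\item $X$ is klt,
\item $K_W+E-L_E\geq\pi^*(K_X-\KF)$, and
\item $X$ is $\epsilon$-lc if $\fA$ is $\epsilon$-lc.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), formula \eqref{discrepancy formula} shows that Lemma~\ref{contraction} applies with $\Gamma=\sum_{C\subset E}A(C)C$. The resulting morphism contracts the same curves as $\pi$, so its target is $X$.

For (2), work near a point $x\in X$, with a smooth chart $U\to X$ as in \ref{quot}. Choose $m>0$ with $m(K_X-\KF)$ Cartier, and let $\theta$ generate the corresponding line bundle. By \eqref{sequence} with $\Sigma=0$, the section $\theta$ is a symmetric differential away from $x$. By Hartogs' theorem it is holomorphic on $U$, and hence on the smooth locus of the normalization $W'$ of the main component of $W\times_XU$.

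Over a general point of a component $\{z=0\}$ of $E$, the map $W'\to W$ has the form $(z,w)\mapsto(z^e,w)$, which identifies the logarithmic cotangent bundles. Thus $\theta$ is a section of $\operatorname{Sym}^m\Omega^1_W(\log E)$. It is therefore a section of the saturated subsheaf $\cO_W(m(K_W+E-L_E))$, which proves (2).

For (3), we use (2), then \eqref{discrepancy formula} and $\pi^*\Delta\geq\Delta'$:
\[K_W+E-\pi^*K_X\geq t(L_E-\pi^*\KF)+(1-t)(K_W+E-\pi^*K_X)\geq\epsilon E.\qedhere\]
\end{proof}

\subsection{Boundedness}
\begin{definition}
Consider triples $(X,\cF,S)$, where $X$ is a normal projective surface, $\cF$ is a foliation and $S$ is a reduced divisor. A set of triples is \emph{log bounded} if each member is isomorphic to a closed fiber of one of finitely many families $(\cX,\cG,\cS)\to T$ of the following kind. The morphism $\cX\to T$ is flat and projective, between normal varieties, with normal fibers. The divisor $\cS$ is reduced and contains no fiber. The sheaf $T_{\cX/T}$ restricts to the tangent sheaf of each fiber, and $T_\cG\subset T_{\cX/T}$ is a foliation which restricts to a foliation on each fiber.
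\end{definition}

The following criterion is standard; compare \cite[Proposition~3.36]{Cas25} and \cite[\S2.5]{CZ26}.

\begin{lem}\label{criterion}
Fix $r>0$. The triples $(X,\cF,S)$ which admit a very ample divisor $G$ with $G^2\leq r$, $G\cdot S\leq r$ and $G\cdot\KF\leq r$ form a log bounded set.
\end{lem}
\begin{proof}
Embedded by $|G|$, the pairs $(X,S)$ have bounded degree. So they are fibers of finitely many flat projective families $(\cX,\cS)\to T$. After stratifying $T$, all fibers are normal and $T_{\cX/T}$ restricts to their tangent sheaves.

The quotient $T_X/T_\cF$ is torsion-free of rank one, and its degree $(\KF-K_X)\cdot G$ is bounded above. By Grothendieck's lemma \cite[Lemme~2.5]{Gro61}, torsion-free quotients of a bounded family of sheaves have finitely many Hilbert polynomials once their degrees are bounded above. Replace $T$ by the open locus of torsion-free quotients in the corresponding relative Quot schemes, and stratify again, with smooth strata. The kernel of the universal quotient is saturated of rank one, so it is a foliation $\cG$. By flatness it restricts to the given foliations.
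\end{proof}

\section{Boundedness of polarized foliated surfaces}\label{sec:bdd}

In this section $\fA$ and $N$ satisfy the hypotheses of Theorem~\ref{main}. By Proposition~\ref{singularities}, $X$ is $\epsilon$-lc, and in particular $\bQ$-factorial. All bounds depend only on $\epsilon,\delta,v$. The letter $c$ denotes a positive constant of this kind, which may grow from line to line.

\subsection{A birational linear system}

\begin{lem}\label{seshadri}
There is an integer $k\geq5$ such that $H:=\KA+kN$ satisfies $H^2\leq\max\{25v,200/\epsilon\}$ and $\ses(H;x)\geq5$ for very general $x\in X$.
\end{lem}
\begin{proof}
Take the least $k\geq5$ with $H^2\geq50/\epsilon$. If $k=5$, then $H^2\leq25v$. Otherwise $H^2\leq4(\KA+(k-1)N)^2<200/\epsilon$.

Let $C$ be an irreducible curve of multiplicity $m\geq1$ at $x$. Suppose first that $m=1$ and $C$ avoids $\Sing X$. Then $N\cdot C$ is an integer, and it is positive because $N$ is big and $x$ is general. Hence $H\cdot C\geq k\geq5$.

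Otherwise $m\geq2$ or $C$ meets $\Sing X$. On the minimal resolution $W$, Lemma~\ref{self-intersection} and \ref{EL} give
\[C^2\geq m(m-1)+\frac\epsilon2\,E\cdot C_W\geq\frac{\epsilon m^2}{2}.\]
By the Hodge index theorem, $(H\cdot C)^2\geq H^2\,C^2\geq25m^2$.
\end{proof}

We fix this $H$ from now on. The determinant in the next proof defines the extactic divisor of \cite{Per01}. Wronskians along leaves are used to bound Seshadri constants in \cite{Ete21}.

\begin{lem}\label{wronskian}
The divisors $\KF+H$ and $K_X+H$ are pseudo-effective. Moreover, each of $\pm\KF$, $\pm K_X$, $\Supp B$ and $N$ is $\preceq cH$.
\end{lem}
\begin{proof}
Let $H'$ be a $\bQ$-divisor with $H'-H$ ample. For the first assertion it suffices to treat every such $H'$ in place of $H$. By \ref{jets}, some Cartier multiple $mH'$ separates $3m$-jets at a point $x$ where $X$ and $\cF$ are smooth.

Choose sections $s_0,\dots,s_{2m}$ of $mH'$ such that $s_j$ vanishes to order exactly $j$ at $x$ along the leaf through $x$. Using a local generator $\partial$ of $T_\cF$ and a local trivialization of $mH'$, form
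\[\det(\partial^is_j)_{0\leq i,j\leq2m}.\]
Multiplying $\partial$ by a unit $u$, and all $s_j$ by a unit $f$, multiplies this determinant by $u^{m(2m+1)}f^{2m+1}$. It therefore defines a section of $m(2m+1)(\KF+H')$ on the smooth locus, and hence on $X$. This section does not vanish at $x$.

Similarly, the bundle of $3m$-jets of $mH'$ on the smooth locus is generated at $x$ by global sections, so its determinant has a non-zero section. Its graded pieces are $\operatorname{Sym}^j\Omega^1_X\otimes\cO_X(mH')$ for $0\leq j\leq3m$. Its determinant is thus $\binom{3m+2}{2}m(K_X+H')$. This proves the first assertion.

For the second, note that $N\preceq H$, that $\Delta\geq\delta^2\Supp B$, and that
\[t(\KF+H)+(1-t)(K_X+H)+\Delta=\KA+H\preceq2H.\]
All three terms on the left are pseudo-effective, and $t$ and $1-t$ are at least $\delta$.
\end{proof}

\begin{prop}\label{birational}
There is a linear system on $X$ without fixed part which defines a birational map and whose members are $\preceq cH$.
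\end{prop}
\begin{proof}
Consider the integral divisor
\[\Lambda:=\lceil4t\rceil\KF+\lceil4(1-t)\rceil K_X+\lceil4\Delta\rceil+4kN.\]
We have $\Lambda-4H=\alpha\KF+\beta K_X+R$ with $\alpha,\beta\in[0,1)$ and $0\leq R\leq\Supp B$. By Lemma~\ref{wronskian}, $2H\preceq\Lambda$ and $K_X+\Lambda\preceq cH$. We show that $|K_X+\Lambda|$ defines a birational map. Its movable part is then the required system.

Since $\Lambda-H$ is big, there is a $\bQ$-divisor $P\leq\Lambda$ with $P-H$ ample. Let $\pi:W\to X$ be a log resolution of $(X,\Supp P)$, and let $\sigma$ be the blow-up of two distinct very general points $x,y\in W$. The Seshadri constant of $\pi^*P$ at each of them is at least $5$. Hence, with $P':=\sigma^*\pi^*P$, the divisor
\[P'-2E_x-2E_y=\tfrac15P'+\tfrac25(P'-5E_x)+\tfrac25(P'-5E_y)\]
is nef and big. Kawamata--Viehweg vanishing gives
\[H^1\big(W,\cO_W(K_W+\lceil\pi^*P\rceil)\otimes\mathcal I_{\{x,y\}}\big)=0.\]
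So $|K_W+\lceil\pi^*P\rceil|$ separates any two points outside a countable union of curves, and therefore defines a birational map. The same holds for $|K_X+\Lambda|$, since $\lceil P\rceil\leq\Lambda$.
\end{proof}

\subsection{Birational boundedness}
A \emph{log smooth model} of $\fA$ is a log smooth pair $(Z,\Sigma)$, with $Z$ projective and birational to $X$, such that $\Sigma$ is reduced and contains both the strict transform of $\Supp B$ and every curve of $Z$ that is exceptional over $X$. On such a model \eqref{discrepancy formula} holds with $\Delta'=0$, and $D_Z$ is nef.

\begin{prop}\label{bounded model}
There are a log smooth model $(Z,\Sigma)$ of $\fA$ and a very ample divisor $G$ on $Z$ such that
\begin{enumerate}
\item $(Z,\cF_Z,\Sigma)$ lies in a log bounded family,
\item $G-K_Z$ is ample, and
\item $\pi_*h^*G\preceq cH$ for any common resolution $\pi:W\to X$, $h:W\to Z$.
\end{enumerate}
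\end{prop}
\begin{proof}
\begin{steps}
\item We first bound the pair $(Z,\Sigma)$.

Let $C$ be a general member of the system in Proposition~\ref{birational}. It is irreducible and nef, and $C\preceq cH$. So $C^2$ and $H\cdot C$ are bounded. Let $\pi:W\to X$ be a log resolution on which the strict transform $M$ of $C$ moves in a free system, and let $E$ be the reduced exceptional divisor. Lemmas~\ref{self-intersection} and~\ref{wronskian} give
\begin{equation}\label{degrees}
M^2+\frac\epsilon2\,E\cdot M\leq C^2\leq c,\qquad(\pi^{-1}_*\Supp B)\cdot M\leq\Supp B\cdot C\leq c,
\end{equation}
with $c$ independent of the choice of $W$.

The free system maps $W$ birationally onto a surface $Z'\subset\bP^n$ of degree $M^2$, where $n\leq M^2+1$. Let $\Sigma'$ be the union of the curves in the image of $E+\pi_*^{-1}\Supp B$. By \eqref{degrees}, $Z'$ and $\Sigma'$ have bounded degree, so they lie in finitely many algebraic families.

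Take a log resolution of the generic fiber of each family, spread it out, and use Noetherian induction. We obtain a log resolution $Z\to Z'$ of $(Z',\Sigma')$ and a very ample divisor $G$ with $G-K_Z$ ample, all varying in finitely many families. Let $M_Z$ be the pullback of the hyperplane class. As $M_Z$ is big on the generic fibers, the same process lets us assume that $G\preceq cM_Z$.

Let $\Sigma$ consist of the strict transform of $\Sigma'$ and the curves contracted by $Z\to Z'$. Any other curve of $Z$ appears on $W$ and is not a component of $E+\pi_*^{-1}\Supp B$. Hence $(Z,\Sigma)$ is a log smooth model. Replacing $W$ by a higher model, we have a morphism $h:W\to Z$ with $M\sim h^*M_Z$. Then $\pi_*h^*G\preceq cC$, which gives (3).

\item We now bound the foliation on $Z$.

By Proposition~\ref{singularities}(2),
\[K_{\cF_Z}\cdot M_Z=K_{\cF_W}\cdot M\leq L_E\cdot M\leq K_Z\cdot M_Z+E\cdot M+(\KF-K_X)\cdot C.\]
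The right-hand side is bounded above by Step~1 and Lemma~\ref{wronskian}. The sheaf $\Omega^1_Z(2G)$ is globally generated. By \eqref{sequence}, the system $|K_{\cF_Z}+2G|$ thus has finite base locus, so $K_{\cF_Z}+2G$ is nef. Therefore
\[(K_{\cF_Z}+2G)\cdot G\leq c\,(K_{\cF_Z}+2G)\cdot M_Z\]
is bounded above, and Lemma~\ref{criterion} gives (1).\qedhere
\end{steps}
\end{proof}

\subsection{Counting blow-ups}
Let $(Z,\Sigma)$ be a projective log smooth pair with $Z$ birational to $X$ and $\Sigma$ reduced. The foliation defines a section of $T_Z(-\log\Sigma)\otimes\cO_Z(L_\Sigma)$ with isolated zeros. Let $\mu_p(Z,\Sigma)\geq0$ be the length of its zero scheme at $p$, and define the \emph{logarithmic Milnor number} $\mu(Z,\Sigma):=\sum_p\mu_p(Z,\Sigma)$. This is the second Chern number of the bundle, so
\begin{equation}\label{chern}
\mu(Z,\Sigma)=\chi_{\mathrm{top}}(Z\setminus\Sigma)+L_\Sigma\cdot(L_\Sigma-K_Z-\Sigma).
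\end{equation}
Note that $\mu_p(Z,0)=0$ exactly when $\cF_Z$ is smooth at $p$.

\begin{lem}\label{one blow-up}
Let $(Z,\Sigma)$ be a log smooth model of $\fA$, and let $p\in Z$ lie on exactly $b\in\{0,1,2\}$ components of $\Sigma$. Let $\sigma:Z'\to Z$ be the blow-up of $p$, and put $\Sigma':=\sigma_*^{-1}\Sigma+E_p$, so that $(Z',\Sigma')$ is again a log smooth model. Then $d_p:=\mu(Z,\Sigma)-\mu(Z',\Sigma')$ is non-negative, and
\begin{equation}\label{growth}
A(E_p)\geq\sum_{p\in C\subset\Sigma}A(C)+(2-b)(1-t)-d_p.
\end{equation}
If $\mu_p(Z,\Sigma)=0$, then $d_p=0$ and $\mu_q(Z',\Sigma')=0$ for all $q\in E_p$.
\end{lem}
\begin{proof}
Write
\[L_{\Sigma'}=\sigma^*L_\Sigma-rE_p,\qquad D_{Z'}=\sigma^*D_Z-eE_p.\]
Here $r$ is an integer, and $e\geq0$ because $D_{Z'}$ is nef. We also have
\[K_{Z'}+\Sigma'=\sigma^*(K_Z+\Sigma)+(2-b)E_p.\]
Comparing \eqref{discrepancy formula} on $Z'$ with the pullback of \eqref{discrepancy formula} on $Z$, we get
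\[A(E_p)=\sum_{p\in C\subset\Sigma}A(C)+(2-b)(1-t)-tr+e.\]

The Euler characteristic in \eqref{chern} drops by $1$ if $b=0$ and is otherwise unchanged. The intersection number drops by $r(r+2-b)$. Hence
\[d_p=(r+1)^2,\quad r(r+1),\quad r^2\qquad\text{for }b=0,\ 1,\ 2\text{ respectively.}\]
In each case $d_p\geq\max\{r,0\}\geq tr$, which proves \eqref{growth}. The last assertion follows from $0\leq d_p=\mu_p(Z,\Sigma)-\sum_{q\in E_p}\mu_q(Z',\Sigma')$.
\end{proof}

\begin{prop}\label{count}
Let $(Z,\Sigma)$ be a log smooth model of $\fA$. Put $\eta:=\min\{\epsilon,\delta\}$ and
\[s=s(Z,\Sigma):=\mu(Z,\Sigma)+\mu(Z,0)+\#\Sing\Sigma.\]
Then $Z\dashrightarrow X$ becomes a morphism after at most $3^{(1+s)/\eta}s$ point blow-ups.
\end{prop}
\begin{proof}
Set $(Z_0,\Sigma_0):=(Z,\Sigma)$. Let $Z_{j+1}\to Z_j$ be the blow-up of all points at which $Z_j\dashrightarrow X$ is not defined, and let $\Sigma_{j+1}$ be as in Lemma~\ref{one blow-up}. By elimination of indeterminacy, there is a least $n$ for which $Z_n\to X$ is a morphism. We may assume that $n\geq1$.

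If $p\in Z_j$ is blown up, then some curve of $Z_n$ over $p$ maps onto a curve of $X$. Indeed, otherwise the connected fiber over $p$ would map to a point, and $Z_j\dashrightarrow X$ would be defined at $p$.

\begin{steps}
\item We bound the number $n$ of rounds.

Put $\mu_j:=\mu(Z_j,\Sigma_j)$ and $\alpha_0:=0$. For $j\geq1$, let $\alpha_j$ be the least log discrepancy of an exceptional curve of $Z_j\to Z_{j-1}$. We claim that
\[\alpha_{j+1}\geq\alpha_j+\eta-(\mu_j-\mu_{j+1}).\]
Let $p\in Z_j$ be a center. Since all drops are non-negative, $d_p\leq\mu_j-\mu_{j+1}$. Apart from $-d_p$, the right-hand side of \eqref{growth} is a sum of exactly two terms. Each is some $A(C)$ or $1-t$, so each is at least $\eta$. If $j\geq1$, then $p$ lies on an exceptional curve of $Z_j\to Z_{j-1}$, so one of the two terms is at least $\alpha_j$. This proves the claim.

The exceptional curves of the last round map onto curves of $X$, so $\alpha_n\leq1$ by \eqref{on X}. Summing over $j$ gives $n\eta\leq1+\mu_0\leq1+s$.

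\item We show that at most $s_j:=s(Z_j,\Sigma_j)$ points of $Z_j$ are blown up.

If not, some center $p$ satisfies $\mu_p(Z_j,\Sigma_j)=\mu_p(Z_j,0)=0$ and $p\notin\Sing\Sigma_j$. By Lemma~\ref{one blow-up}, the drop is zero at $p$ and at every center over $p$. As $b\leq1$, inequality \eqref{growth} gives $A(E_p)>1-t$. By \eqref{growth} and induction, every curve of $Z_n$ over $p$ has log discrepancy greater than $1-t$.

On the other hand, $\cF_{Z_j}$ is smooth at $p$, so it has a local holomorphic first integral vanishing at $p$. Every curve over $p$ lies in the zero set of this function and is therefore invariant. By \eqref{on X}, none of these curves maps onto a curve of $X$. This is a contradiction.

\item We add up the rounds.

One blow-up does not increase $\mu(Z,\Sigma)$, and it increases $\#\Sing\Sigma$ by at most $1$. If $K_{\cF_{Z'}}=\sigma^*K_{\cF_Z}-rE_p$, then \eqref{chern} gives
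\[\mu(Z',0)-\mu(Z,0)=1-r(r+1)\leq1.\]
So one blow-up increases $s$ by at most $2$, and Step~2 gives $s_{j+1}\leq3s_j$. The total number of blow-ups is at most $s_0+\dots+s_{n-1}\leq3^ns$.\qedhere
\end{steps}
\end{proof}

\subsection{Proof of the boundedness theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(Z,\Sigma)$ and $G$ from Proposition~\ref{bounded model}. Since $(Z,\cF_Z,\Sigma)$ is log bounded, \eqref{chern} shows that $s(Z,\Sigma)$ is bounded. By Proposition~\ref{count}, a bounded number of point blow-ups $h:W\to Z$ yields a morphism $\pi:W\to X$.

\begin{steps}
\item We construct an ample divisor $P\preceq cH$ on $X$.

Suppose that $G$ is very ample and $G-K_Z$ is nef and big, and let $\sigma:Z'\to Z$ be the blow-up of a point $p$. Then $G':=3\sigma^*G-E_p$ is very ample, and
\[G'-K_{Z'}=\sigma^*(G-K_Z)+2(\sigma^*G-E_p)\]
is nef and big. Iterating, we find a very ample divisor $G_W\preceq c\,h^*G$ on $W$ with $G_W-K_W$ nef and big. Put $P:=\pi_*G_W$. Then $P$ is ample, $P-K_X$ is nef and big, and $P\preceq cH$ by Proposition~\ref{bounded model}(3).

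\item We show that a bounded multiple of $P$ is very ample.

Each $\pi$-exceptional curve is either $h$-exceptional or the strict transform of a component of $\Sigma$. So the intersection matrix of the $\pi$-exceptional curves has bounded size and bounded entries. Let $\ell$ be the absolute value of its determinant. By Cramer's rule, $\ell\pi^*P$ has integer coefficients. By \ref{rat}, $\ell P$ is Cartier. By \ref{bpf}, $G_X:=m_0\ell P$ is very ample.

\item We bound the degrees.

Since $G_X\preceq cH$ and $H^2$ is bounded, $G_X^2$ and $G_X\cdot H$ are bounded. By Lemma~\ref{wronskian}, so are $G_X\cdot\KF$, $G_X\cdot\Supp B$ and $G_X\cdot N$. The theorem follows from Lemma~\ref{criterion}, applied with $S=\Supp B$, and with $S=\Supp(B+N)$ when $N\geq0$.\qedhere
\end{steps}
\end{proof}

\section{MMP for adjoint foliated surfaces}\label{sec:mmp}

This section uses one more result, foliated bend and break \cite[Corollary~2.28]{Spi20}. On a normal projective surface it reads as follows. If $P_1,P_2$ are nef $\bR$-divisors with $P_1\cdot P_2=0$ and $\KF\cdot P_2<0$, then a general point lies on an invariant rational curve $C$ with $P_1\cdot C=0$.

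\begin{proof}[Proof of Theorem~\ref{mmp}]
By Proposition~\ref{singularities}, $X$ is klt and hence $\bQ$-factorial.
\begin{steps}
\item We contract any irreducible curve $C$ with $C^2<0$ and $\KA\cdot C<0$.

Put $a:=(\KA\cdot C)/C^2>0$. Let $\pi:W\to X$ be a log resolution of $(X,C)$. Let $E=\sum E_i$ consist of the exceptional curves and the strict transform of $C$; its intersection matrix is negative definite. By \eqref{discrepancy formula}, Lemma~\ref{contraction} applies with
\[\Gamma=a\pi^*C+\sum A(E_i)E_i,\qquad R=\pi^*(\KA-aC).\]
The resulting morphism factors through a morphism $f:X\to V$ onto a projective klt surface, and $f$ contracts only $C$. We have $\KA=f^*f_*\KA+aC$. So the pushforward of $\fA$ is klt, and $f_*\KA$ is pseudo-effective if and only if $\KA$ is.

The Picard number drops at each such step, so we may assume that no such curve remains. If $\KA$ is pseudo-effective, it is then nef.

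\item We construct the fibration when $\KA$ is not pseudo-effective.

Let $\gamma$ span an extremal ray of $\overline{\mathrm{NE}}(X)$ with $\KA\cdot\gamma<0$. By Step~1 this ray contains no curve of negative self-intersection. The Zariski decomposition of $\gamma$ therefore has no negative part, and $\gamma$ is nef. It suffices to prove that $K_X\cdot\gamma<0$. The classical contraction of the ray then exists, and it is a fibration because $\gamma^2\geq0$.

Since $\Delta\cdot\gamma\geq0$, we may assume that $\KF\cdot\gamma<0$. If $\gamma^2=0$, apply bend and break with $P_1=P_2=\gamma$. If $\gamma^2>0$, then $\rho(X)=1$, and we apply it with $P_1=0$ and $P_2=\gamma$. In both cases the general leaf has as its closure a rational curve $C$ which spans the ray; in the first case this uses the Hodge index theorem.

On a suitable log resolution $W$, with reduced exceptional divisor $E$, the foliation is induced by a fibration with general fiber $C_W$. Then $K_W\cdot C_W=K_{\cF_W}\cdot C_W$ and $E^{\inv}\cdot C_W=0$. Proposition~\ref{singularities}(2) gives
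\[(K_X-\KF)\cdot C\leq(K_W+E-L_E)\cdot C_W=0.\]
Hence $K_X\cdot\gamma\leq\KF\cdot\gamma<0$.\qedhere
\end{steps}
\end{proof}

\end{document}
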